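# A Borel–Cantelli theorem for Hausdorff measures, and the exact size of random covering sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,A_2,\dots$ be pairwise independent random open subsets of a compact doubling metric space, with arbitrary distributions, and let $E=\limsup A_n$. We determine the almost sure value of $\mathcal H^g(E\cap F)$ for every gauge $g$ and every analytic set $F$. It vanishes if and only if $F$ is a countable union of sets $F_k$ with $\sum_n\mathbb E\,\mathcal H^g_\infty(A_n\cap F_k)<\infty$. This extends Durand's theorem on random arcs to arbitrary laws, shapes and target sets. It gives exact formulas in two problems where only upper and lower bounds were known in general: the dimension of the random covering set driven by an arbitrary measure, and the dimension of the intersection of the classical random covering set with a given set.

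## 1. Introduction

### 1.1 Previous results

Let $E$ be the set of points of the circle $\mathbb T$ covered infinitely often by independent, uniformly placed arcs of lengths $\ell_n\downarrow0$. Refining a dimension result of Fan and Wu [FW], Durand [D] proved the following for gauges $g$ with $g(r)/r$ nonincreasing. Almost surely, for all open $V$, the measure $\mathcal H^g(E\cap V)$ equals $0$ or $\mathcal H^g(V)$ according as $\sum g(\ell_n)$ converges or diverges. He also proved a large intersection property. Later work went in three directions.

**Other shapes.** Feng, Järvenpää, Järvenpää and Suomala [FJJS] found the dimension for general sets placed according to a measure with an absolutely continuous part. Eriksson-Bique [EB] obtained a criterion for gauge functions, $\sum\mathcal H^g_\infty(U_n)=\infty$, for independent translates of open sets $U_n$ in doubling unimodular groups. There the translations are distributed according to Haar measure on an open set.

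**Other measures.** Take balls of radii $n^{-1/\beta}$ whose centres have an arbitrary law $\mu$ on $\mathbb R^d$. Seuret [S] treated Gibbs measures, and Ekström and Persson [EP] conjectured a general formula for $\dim_H E$. Järvenpää, Järvenpää, Myllyoja and Stenflo [JJMS] proved it for $\beta\le\overline{\dim}_H\,\mu$. Järvenpää, Myllyoja and Seuret [JMS] disproved it in general and established
$$\overline F_\mu(\beta)\le\dim_HE\le\min\{\beta,\overline H_\mu(\beta)\}.\tag{1}$$
Here $\overline F_\mu$ and $\overline H_\mu$ are the increasing 1-Lipschitz hulls of the Hausdorff and packing spectra of the lower local dimension of $\mu$. Each bound is attained in examples where the two differ. For general radii, [JJMS] gives bounds and shows that no formula can depend only on the local dimensions of $\mu$ and the convergence exponent of the radii.

**Other targets.** For uniformly placed balls in a $d$-regular space, with convergence exponent $\beta\le d$, and an analytic set $F$, one has
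$$\dim_HF+\beta-d\le\dim_H(E\cap F)\le\max\{0,\ \dim_PF+\beta-d\};\tag{2}$$
see [LSX, JJKLSX]. Throughout we put $\dim_H\emptyset=0$. Bugeaud and Durand [BD] obtained Hausdorff measure results for regular targets. For general $\mu$, [JMS] decides whether $E$ meets a given set, using a transfinite iteration.

Whether $E$ contains a given set is a different question, which we do not consider; see [AM].

### 1.2 The main theorem

Let $X$ be a compact doubling metric space, for example $\mathbb T^d$ or a compact subset of $\mathbb R^d$. A *gauge* is a nondecreasing function $g:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and continuous at $0$. For $0<\delta\le\infty$, let $\mathcal H^g_\delta(S)$ be the infimum of $\sum g(\operatorname{diam}S_i)$ over countable covers of $S$ by nonempty sets of diameter at most $\delta$. Then $\mathcal H^g=\lim_{\delta\to0}\mathcal H^g_\delta$ has the same null sets as $\mathcal H^g_\infty$. For $g(r)=r^s$ we write $\mathcal H^s$. The gauge $g\equiv1$ is allowed and gives counting measure.

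A *random open set* $A\subset X$ is one for which $\{K\subset A\}$ is an event for every compact $K$. Independence refers to the $\sigma$-fields generated by these events. The probability space is assumed complete.

Fix a gauge $g$ and random open sets $A_n$, and let $E=\limsup A_n$.

**Definition.** A set $S\subset X$ is *summable* if
$$\sum_{n}\mathbb E\,\mathcal H^g_\infty(A_n\cap S)<\infty .$$
A set is *negligible* if it is a countable union of summable sets.

Integrals of contents may be read as upper integrals. Nothing depends on this convention, since each integrand is comparable to a measurable one (Section 4.1). Both notions are deterministic and depend only on the individual laws of the $A_n$.

The first Borel–Cantelli argument shows that $\mathcal H^g(E\cap N)=0$ almost surely when $N$ is negligible. Our main result says that this is the only obstruction.

**Theorem 1.** *Let the $A_n$ be pairwise independent and let $F\subset X$ be analytic. There is a deterministic negligible Borel set $N$ such that, almost surely, for all open $V\subset X$,*
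$$\mathcal H^g(E\cap F\cap V)=\mathcal H^g\big((F\setminus N)\cap V\big)\tag{3}$$
*and*
$$\mathcal H^g_\infty(E\cap F\cap V)\ge C^{-1}\,\mathcal H^g_\infty\big((F\setminus N)\cap V\big),\tag{4}$$
*where $C$ depends only on the doubling constant of $X$. Moreover, almost surely,*
$$\mathcal H^g(E\cap F)=\min\{\mathcal H^g(F\setminus N'):N'\text{ negligible}\}.\tag{5}$$

The large intersection property takes the following form.

**Theorem 2.** *For each $i$ in a countable set, let $(A^i_n)_n$ be a sequence of pairwise independent random open sets. The dependence between different sequences is arbitrary. Then Theorem 1 holds for $E=\bigcap_i\limsup_nA_n^i$, where "negligible" now means a countable union of sets each of which is summable for at least one of the sequences.*

In particular, intersecting countably many arbitrarily coupled copies of $E$ does not reduce its Hausdorff measure in $F$.

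For a single sequence, put
$$s(S)=\inf\Big\{s>0:\sum_n\mathbb E\,\mathcal H^s_\infty(A_n\cap S)<\infty\Big\}.$$
Let $\mathcal P(F)$ denote the Borel probability measures that give $F$ full measure.

**Theorem 3.** *In the setting of Theorem 1, with $F\neq\emptyset$, exactly one of the following holds.*

*(a) $F$ is negligible, and $\mathcal H^g(E\cap F)=0$ almost surely.*

*(b) Some $\nu\in\mathcal P(F)$ vanishes on all summable compact sets, and $\mathcal H^g(E\cap F)>0$ almost surely.*

*If $\sum_n\mathbb P(x\in A_n)<\infty$ for all $x\in F$, then in case (b) $\mathcal H^g(E\cap F)=\infty$ almost surely. In all cases, almost surely,*
$$\dim_H(E\cap F)=\inf_{F=\bigcup_kF_k}\ \sup_k\,s(F_k)=\sup_{\nu\in\mathcal P(F)}\ \inf_{\substack{K\text{ compact}\\ \nu(K)>0}}s(K).\tag{6}$$

### 1.3 Random balls

Formula (6) applies to open balls with arbitrary radii and arbitrarily distributed centres. For the radii of Ekström and Persson it replaces the bounds (1) by an equality.

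**Theorem 4.** *Let $\mu$ be any Borel probability measure on $X$, let $\xi_n$ be pairwise independent with law $\mu$, and let $E=\limsup B(\xi_n,n^{-1/\beta})$ with $\beta>0$. Put*
$$\tau_\mu(S,s)=\liminf_{r\to0}\frac{\log\int\mathcal H^s_\infty(S\cap B(x,r))\,d\mu(x)}{\log r}.$$
*For every analytic $F$, and in particular for $F=X$, almost surely*
$$\dim_H(E\cap F)=\inf_{F=\bigcup_k F_k}\ \sup_k\ \inf\{s>0:\tau_\mu(F_k,s)\ge\beta\}.$$
*This value is a nondecreasing 1-Lipschitz function of $\beta$.*

In Durand's model the criterion involves only the approximating measures $\mathcal H^g_\delta$.

**Theorem 5.** *Let $\mu$ be a probability measure on $X$ with $\mu(B(x,r))\asymp r^d$ for $x\in X$ and $0<r\le1$. Let $\xi_n$ be pairwise independent with law $\mu$, let $r_n\in(0,1]$, and let $E=\limsup B(\xi_n,r_n)$. Let $g$ be any gauge and $F$ any analytic set.*

*If $\sum r_n^d=\infty$, then $\mathcal H^g(E\cap F)=\mathcal H^g(F)$ almost surely. If $\sum r_n^d<\infty$, then almost surely*
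$$\mathcal H^g(E\cap F)=\begin{cases}0&\text{if }F=\bigcup_kF_k\text{ with }\sum_nr_n^d\,\mathcal H^g_{r_n}(F_k)<\infty\text{ for every }k,\\ \infty&\text{otherwise.}\end{cases}$$

In Section 6 we recover Durand's theorem. We also compute an example in which (2) gives only $0\le\dim_H(E\cap F)\le1/3$, while the true value is $(3-\sqrt3)/6$.

Since pairwise independence suffices, Theorem 5 also applies to $\xi_n=q_nx+y$, for any distinct integers $q_n$ and almost every $(x,y)\in\mathbb T^d\times\mathbb T^d$.

### 1.4 What is new, and sources of the ideas

To my knowledge, no exact formula for the dimension, and no criterion for the Hausdorff measure, was known either for a general driving measure or for a general target. Theorems 1–3 give both. They assume no invariance or regularity of the laws, and nothing about the shapes or diameters of the sets.

The countable decomposition is necessary. For $A_n=(0,1/n)\subset[0,1]$ and $g(r)=r$, the space is not summable, yet $E=\emptyset$. Openness cannot be dropped either. For independent uniform circles $A_n=\mathbb T\times\{\xi_n\}$ and $g(r)=r$, the torus $\mathbb T^2$ is not negligible, yet $E=\emptyset$ almost surely.

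The proof uses the classical net contents (see [R]) and Choquet's capacitability argument [C]. Replacing a set by a larger one whose measure reflects its content is the idea of mass transference [BV, KR, EB, H]. The greedy construction in Section 3 was suggested by correlation-gap inequalities for submodular functions [CCPV], and the linear ordering of the tree by work on laminar matroids [IW].

There are two new ingredients. Proposition 7 builds a reference measure from the laws of the random sets themselves. The essential content of Section 4.2 then allows the passage from unions to limsup sets.

## 2. Contents on trees

Let $\Gamma$ be the compact space of infinite rays of a rooted, locally finite tree without leaves. Let $\mathcal D_k$ be its finite partition into cylinders of level $k$, with $\mathcal D_0=\{\Gamma\}$. The *children* of $Q\in\mathcal D_k$ are the members of $\mathcal D_{k+1}$ contained in $Q$. Cylinders are clopen, and any two are nested or disjoint. There are only countably many clopen sets.

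A *weight* is a function $w$ from cylinders to $[0,\infty)$ that is monotone under inclusion. Its *content* is the finite outer measure
$$M(S)=M_w(S)=\inf\Big\{\sum_iw(Q_i):S\subset\bigcup_iQ_i\Big\}.$$
The following facts are classical. We include proofs because we need them for arbitrary weights.

**Lemma 6.**

1. *For $Q\in\mathcal D_k$, $\;M(S\cap Q)=\min\{w(Q),\sum_{Q'}M(S\cap Q')\}$, where $Q'$ runs over the children of $Q$.*
2. *If $S_j\uparrow S$ are arbitrary sets, then $M(S_j)\uparrow M(S)$.*
3. *If $K_j\downarrow K$ are compact, then $M(K_j)\downarrow M(K)$.*
4. *Each compact $K$ carries a measure $\eta_K$ of mass $M(K)$ with $\eta_K\le M$ on Borel sets. Each $\eta_K(Q)$ is a Borel function of finitely many of the numbers $M(K\cap R)$, with $R$ a cylinder.*

*Proof.* (1) The inequality $\le$ is clear. Conversely, a cylinder meeting $Q$ either contains $Q$, and so has weight at least $w(Q)$, or lies in exactly one child.

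(3) The union of a cover of $K$ by cylinders is open, so it contains some $K_j$.

(4) Give $\Gamma$ the mass $M(K)$. Divide the mass of each cylinder among its children $Q'$ in proportion to $M(K\cap Q')$, with $0/0=0$. By (1) and induction, $\eta_K(Q)\le M(K\cap Q)\le w(Q)$. The claims follow.

(2) We first show
$$M(S\cup S')+M(S\cap S')\le M(S)+M(S').\tag{7}$$
Take a cover of $S$ and a cover of $S'$, each by disjoint cylinders, and pool them with multiplicity. One copy of each maximal member gives a cover of $S\cup S'$. The remaining members cover $S\cap S'$. This proves (7).

Next let $U_j\uparrow U$ be open sets, and put $b(Q)=\lim_jM(U_j\cap Q)$. Call $Q$ *terminal* if $b(Q)=M(Q)$. By compactness, every cylinder contained in $U$ is terminal. If $Q$ is not terminal, then $b(Q)<w(Q)$, so (1) gives $b(Q)=\sum_{Q'}b(Q')$. Start from $\Gamma$ and repeatedly replace nonterminal cylinders by their children. This shows that the maximal terminal cylinders $Q_i$ satisfy $\sum b(Q_i)\le b(\Gamma)$. They cover $U$, so
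$$M(U)\le\sum M(Q_i)\le b(\Gamma)=\lim M(U_j).$$

For general $S_j$, choose open $G_j\supset S_j$ with $M(G_j)\le M(S_j)+\varepsilon2^{-j}$, and put $U_j=G_1\cup\dots\cup G_j$. By (7), $M(U_j)\le M(U_{j-1})+M(G_j)-M(S_{j-1})$. By induction, $M(U_j)\le M(S_j)+\varepsilon(1-2^{-j})$. The open case now gives $M(S)\le\lim M(S_j)+\varepsilon$. ∎

For a random open set $B\subset\Gamma$, let $B^{[m]}$ be the union of the cylinders of $\mathcal D_m$ contained in $B$. It takes finitely many values and increases to $B$. By Lemma 6(2), $M(B\cap S)=\lim_mM(B^{[m]}\cap S)$ is a random variable for every $S\subset\Gamma$. A countable union of random open sets $B_n$ is again a random open set, because a compact set lies in it exactly when it lies in $\bigcup_{n\le m}B_n^{[m]}$ for some $m$.

## 3. Random unions of full content

**Proposition 7.** *Let $v$ be a weight, let $h=M_v$, and let $B_n\subset\Gamma$ be pairwise independent random open sets. Suppose that every deterministic open set $G$ with $\sum_n\mathbb E\,h(B_n\setminus G)<\infty$ satisfies $h(G)=h(\Gamma)$. Then $U=\bigcup_nB_n$ satisfies $h(U)=h(\Gamma)$ almost surely.*

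We write $|\cdot|$ for Lebesgue measure and use the following standard fact.

$(*)$ *Let $\alpha,\alpha'$ be finite Borel measures on $\mathbb R$. If $W$ is a union of open intervals $J$ each satisfying $\alpha(J)\le\alpha'(J)$, then $\alpha(W)\le2\alpha'(\mathbb R)$.*

Indeed, a compact subset of $W$ has a minimal finite cover by such intervals, and no point lies in three members of a minimal cover.

*Proof.* We may assume $h(\Gamma)=1$. Fix $\lambda\ge2$ and put $L=\lambda^4$.

**Step 1: a reference measure.** We define random measures $\eta_n$ and deterministic measures $\sigma_n=\sum_{j\le n}\mathbb E\eta_j$ inductively, starting from $\sigma_0=0$. Given $\sigma_{n-1}$, let
$$G_{n-1}=\bigcup\{Q:\sigma_{n-1}(Q)>(L-1)v(Q)\}.$$
Choose a deterministic $m$ such that the compact set $K_n=B_n^{[m]}\setminus G_{n-1}$ satisfies
$$\mathbb E\,h(K_n)\ge\tfrac12\,\mathbb E\,h(B_n\setminus G_{n-1}).$$
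Let $\eta_n$ be the measure on $K_n$ given by Lemma 6(4) for the content $h$. It takes finitely many values and is a measurable function of $B_n$ alone.

We have $\sigma_n(Q)\le Lv(Q)$ for all $n$ and $Q$. Indeed, step $n$ adds at most $v(Q)$ to the mass of $Q$, and it adds nothing if that mass already exceeds $(L-1)v(Q)$. Hence $\sigma=\sum_n\mathbb E\eta_n$ satisfies $\sigma\le Lh$ on Borel sets. For $G=\bigcup_nG_n$ we get
$$\sum_n\mathbb E\,h(B_n\setminus G)\le2\sigma(\Gamma)\le2L,$$
so $h(G)=1$ by hypothesis. The set $G$ is the disjoint union of the maximal cylinders with $\sigma(Q)>(L-1)v(Q)$. Therefore $\sigma(\Gamma)\ge(L-1)h(G)=L-1$. Thus $\nu=\sigma/L$ satisfies
$$\nu(Q)\le v(Q)\ \text{ for all }Q,\qquad a:=\nu(\Gamma)\in[1-1/L,\,1].$$

**Step 2: transfer to an interval.** Assign to each cylinder $Q$ a half-open interval $I(Q)$ of length $\nu(Q)$, possibly empty. Do this so that $I(\Gamma)=[0,a)$ and the intervals of the children of $Q$ partition $I(Q)$. This defines a Borel map $\varphi:[0,a)\to\Gamma$ with $\varphi^{-1}(Q)=I(Q)$, which sends Lebesgue measure to $\nu$. We work on $I=(0,a)$.

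Every value that $\eta_n$ takes with positive probability is absolutely continuous with respect to $\nu$. Redefine $\eta_n=0$ on the remaining null event. Put $f_n=(d\eta_n/d\nu)\circ\varphi$, choosing for each value of $\eta_n$ a Borel density that vanishes off its support. Then $f_n=0$ off $\varphi^{-1}(B_n)$, and
$$\int_{I(Q)}f_n\le v(Q),\qquad\int_If_n\le1\le\lambda a,\qquad\sum_n\mathbb Ef_n=L\ \text{ a.e.}\tag{8}$$

Let $O_n$ be the union of all open intervals $J\subset I$ with $\int_Jf_n>\lambda|J|$. Set
$$T_n=O_n\cup\{t\in I:f_n(t)>0\},\qquad T=\bigcup_nT_n.$$
Each $T_n$ takes finitely many values and is a measurable function of $B_n$.

By Lebesgue's differentiation theorem, $f_n\le\lambda$ almost everywhere off $O_n$. Also,
$$\int_Jf_n\le\lambda|J|\quad\text{for every component }J\text{ of }O_n.\tag{9}$$
For $J=I$ this is part of (8). Otherwise $J$ has an endpoint in $I\setminus O_n$. If (9) failed, a slight enlargement of $J$ would show that this endpoint belongs to $O_n$.

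**Step 3: the length of $T$ bounds the content of $U$.** We claim that, for every outcome,
$$|T|\le(1+4/\lambda)\,h(U).\tag{10}$$
Let cylinders $R_j$ cover $U$, with $\sum v(R_j)<\infty$. Let $\rho$ be the measure that places mass $v(R_j)$ at each of the two endpoints of each nonempty $I(R_j)$. All the $f_n$ vanish off $\bigcup_jI(R_j)$.

Suppose $t\in T_n\setminus\bigcup_jI(R_j)$. Then $t\in O_n$, so $t$ lies in an open interval $J$ with $\int_Jf_n>\lambda|J|$. No $I(R_j)$ contains $t$, so every $I(R_j)$ that meets $J$ has an endpoint in $J$. By (8),
$$\lambda|J|<\int_Jf_n\le\sum_{j:\,I(R_j)\cap J\ne\emptyset}v(R_j)\le\rho(J).$$
The measure $\rho$ does not depend on $n$, so $(*)$ gives
$$\Big|T\setminus\bigcup_jI(R_j)\Big|\le\frac4\lambda\sum_jv(R_j).$$
Since $|I(R_j)|\le v(R_j)$, taking the infimum over covers proves (10).

**Step 4: most points are likely to lie in $T$.** Let
$$Z=\Big\{t\in I:\sum_n\mathbb P(t\in T_n)\le\lambda\Big\}.$$
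We claim that $|Z|\le3/\lambda$. Let $W$ be the union of the open intervals $J\subset I$ with $|Z\cap J|\le|J|/\lambda$. By $(*)$, $|Z\cap W|\le2/\lambda$.

Put $Z'=Z\setminus W$. If a component $J$ of $O_n$ meets $Z'$, then $|J|<\lambda|Z\cap J|$, and (9) gives $\int_Jf_n\le\lambda^2|Z\cap J|$. Off $O_n$ we have $f_n\le\lambda\mathbf 1_{T_n}$ almost everywhere. Adding these estimates,
$$\int_{Z'}f_n\le\lambda^2|Z\cap T_n|.$$
Take expectations, sum over $n$, and use (8):
$$L|Z'|\le\lambda^2\int_Z\sum_n\mathbb P(t\in T_n)\,dt\le\lambda^3.$$
Thus $|Z'|\le1/\lambda$, which proves the claim.

**Step 5: conclusion.** Fix $t\in I\setminus Z$. The events $\{t\in T_n\}$ are pairwise independent. Some finite sum of their indicators has mean greater than $\lambda$, and its variance is at most its mean. Chebyshev's inequality gives $\mathbb P(t\notin T)\le1/\lambda$. By Fubini's theorem and (10),
$$\Big(1+\frac4\lambda\Big)\,\mathbb E\,h(U)\ge\mathbb E|T|\ge\Big(1-\frac1\lambda\Big)\Big(1-\frac1{\lambda^4}-\frac3\lambda\Big).$$
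Letting $\lambda\to\infty$ gives $\mathbb E\,h(U)\ge1$. Since $h(U)\le1$, the proposition follows. ∎

## 4. Proof of Theorems 1 and 2

We prove Theorem 2, which contains Theorem 1. Thus $E=\bigcap_i\limsup_nA_n^i$, and "negligible" is meant as in Theorem 2. Subsets of negligible sets are negligible.

### 4.1 Coding by a tree

Fix $\Delta>\operatorname{diam}X$ and put $\delta_k=2^{-k}\Delta$. Choose $X_0\subset X_1\subset\cdots$, where $X_k$ is a maximal subset of $X$ with mutual distances greater than $\delta_k$. Then $X_0$ is a single point. Give each $x\in X_{k+1}$ a parent in $X_k$ at distance at most $\delta_k$, namely $x$ itself if $x\in X_k$.

Let $\Gamma$ be the space of rays of this tree, and let $\pi:\Gamma\to X$ send a ray to its limit. The cylinder of $x\in X_k$ is mapped into the closed ball of radius $2\delta_k$ about $x$. So $\pi$ is continuous. Its image is compact and contains every $X_k$, so $\pi$ is onto. Write $\widehat S=\pi^{-1}(S)$, and from now on let
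$$w(Q)=g(\operatorname{diam}\pi Q),\qquad M=M_w,\qquad\mathfrak m(S)=\sup_k\sum_{Q\in\mathcal D_k}M(S\cap Q).$$
The sums are nondecreasing in $k$. Hence $\mathfrak m$ is an outer measure for which all cylinders, and therefore all Borel sets, are Carathéodory measurable.

For $S\subset\Gamma$ and $Y\subset X$ we have
$$\mathcal H^g_\infty(\pi S)\le M(S),\qquad M(\widehat Y)\le C\,\mathcal H^g_\infty(Y),\qquad\mathfrak m(\widehat Y)\le C\,\mathcal H^g(Y).\tag{11}$$
The first inequality is immediate. For the others, let $D\subset X$ have diameter at most $r$, where $r>0$, and let $k$ be least with $4\delta_k\le r$. By doubling, $\widehat D$ meets at most $C$ cylinders of $\mathcal D_k$, and each has weight at most $g(r)$. Moreover $k\to\infty$ as $r\to0$. Apply this to each member of a cover of $Y$, using the continuity of $g$ at $0$ for members of diameter zero.

If $A$ is a random open subset of $X$, then $\widehat A$ is a random open subset of $\Gamma$, since $\{K\subset\widehat A\}=\{\pi K\subset A\}$. By (11), $\mathcal H^g_\infty(A\cap Y)$ is comparable to the random variable $M(\widehat A\cap\widehat Y)$.

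**Lemma 8.** *Every summable set is contained in a Borel set that is summable for the same sequence. If $N$ is negligible, then $\mathcal H^g(E\cap N)=0$ almost surely.*

*Proof.* Let $S$ be summable for $(A_n^i)_n$. Let $\mathcal W$ be a countable base of $X$ that contains $\emptyset$ and is closed under finite unions. For $W\in\mathcal W$ choose a Borel set $S_W\supset S\cap W$ with the same $\mathcal H^g_\infty$-content. This is possible because covering sets may be taken closed.

The Borel set $S'=\bigcap_{W}(S_W\cup(X\setminus W))$ contains $S$, and $\mathcal H^g_\infty(S'\cap W)=\mathcal H^g_\infty(S\cap W)$ for all $W\in\mathcal W$. Any open set $A$ is an increasing union of sets $W_j\in\mathcal W$. By (11) and Lemma 6(2),
$$\mathcal H^g_\infty(S'\cap A)\le\lim_jM(\widehat{S'}\cap\widehat{W_j})\le C\,\mathcal H^g_\infty(S\cap A).$$
So $S'$ is summable.

Next, $\sum_n\mathcal H^g_\infty(A^i_n\cap S)<\infty$ almost surely. Every tail of this series bounds $\mathcal H^g_\infty(E\cap S)$, which is therefore zero. Taking countable unions finishes the proof. ∎

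### 4.2 The essential content

Let $\mathcal I$ be the $\sigma$-ideal of sets $P\subset\Gamma$ such that $\pi P$ is negligible. Since $\pi(\widehat A\cap P)=A\cap\pi P$, (11) gives
$$\sum_{n\ge n_0}\mathbb E\,M(\widehat{A^i_n}\cap P)<\infty\ \text{ for some }i,n_0\quad\Longrightarrow\quad P\in\mathcal I.\tag{12}$$
Define the *essential content* of $S\subset\Gamma$ by
$$c(S)=\inf_{P\in\mathcal I}M(S\setminus P).$$

The infimum is attained, by the union of a minimising sequence. Any larger member of $\mathcal I$ attains it too. Hence, for any countable family of sets, a single $P$ attains all the infima. It follows that $c$ inherits from $M$ monotonicity, countable subadditivity, and properties (1) and (2) of Lemma 6. Also $c\le M$, and $c$ vanishes on $\mathcal I$.

For each $S\subset\Gamma$ there is $P_S\in\mathcal I$ such that
$$c(S\cap Y)=M\big((S\setminus P_S)\cap Y\big)\quad\text{for all open }Y\subset\Gamma.\tag{13}$$
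To see this, choose $P_S$ to work for the countably many clopen sets $Y$, and pass to increasing limits on both sides. Again $P_S$ may be enlarged within $\mathcal I$.

**Lemma 9.** *Let $U=\bigcup_{n\ge n_0}\widehat{A^i_n}$ for some $i$ and $n_0$. For every deterministic $S\subset\Gamma$, almost surely $c(S\cap U)=c(S)$.*

*Proof.* Let $v(Q)=c(S\cap Q)$. This is a weight with $v\le w$. Put $h=M_v$. By countable subadditivity,
$$c(S\cap Y)\le h(Y)\quad\text{for all }Y\subset\Gamma.\tag{14}$$

We claim that equality holds for open $Y$. First let $Y$ be a union of members of $\mathcal D_m$. We show that $h(Y\cap Q)\le c(S\cap Y\cap Q)$ for $Q\in\mathcal D_k$, by downward induction on $k\le m$. For $k=m$ the set $Y\cap Q$ is $Q$ or $\emptyset$, and the inequality is clear. For $k<m$,
$$h(Y\cap Q)=\min\Big\{v(Q),\sum_{Q'}h(Y\cap Q')\Big\}\le\min\Big\{w(Q),\sum_{Q'}c(S\cap Y\cap Q')\Big\}=c(S\cap Y\cap Q).$$
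The case $k=0$ proves the claim for clopen $Y$. Increasing limits give it for open $Y$.

It now suffices to check the hypothesis of Proposition 7 for $B_n=\widehat{A^i_n}$, $n\ge n_0$. Let $G$ be open with $\sum_n\mathbb E\,h(B_n\setminus G)<\infty$, and put $S'=S\setminus G$. By (13) and (14), for every outcome,
$$M\big((S'\setminus P_{S'})\cap B_n\big)=c(S'\cap B_n)\le h(B_n\setminus G).$$
By (12), $S'\setminus P_{S'}\in\mathcal I$. So $S'\in\mathcal I$ and $c(S')=0$. Therefore
$$h(\Gamma)=c(S)=c(S\cap G)=h(G).$$
Proposition 7 gives $c(S\cap U)=h(U)=h(\Gamma)=c(S)$ almost surely. ∎

### 4.3 From unions to the limsup set

Enumerate all the tail unions $\bigcup_{n\ge n_0}\widehat{A_n^i}$ as $U_1,U_2,\dots$, so that $\widehat E=\bigcap_jU_j$.

We may assume $F\ne\emptyset$. The set $\widehat F$ is analytic, so $\widehat F=\psi(\mathbb N^{\mathbb N})$ for some continuous $\psi$. For a finite sequence $u=(u_1,\dots,u_j)$ put
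$$S_u=\psi\big(\{x:x_1\le u_1,\dots,x_j\le u_j\}\big).$$
Then $S_\emptyset=\widehat F$, and $S_{(u,p)}\uparrow S_u$ as $p\to\infty$. For every infinite sequence $(u_j)$,
$$\bigcap_j\overline{S_{(u_1,\dots,u_j)}}\subset\widehat F.\tag{15}$$
Indeed, a point of the left side is a limit of points $\psi(x^{(j)})$ with $x_l^{(j)}\le u_l$ for $l\le j$. By a diagonal argument, a subsequence of $(x^{(j)})$ converges in $\mathbb N^{\mathbb N}$.

By Lemma 9 there is an event $\Omega_0$ of probability one on which
$$c(S_u\cap Y\cap U_j)=c(S_u\cap Y)\quad\text{for all }u,\text{ all clopen }Y\text{ and all }j.\tag{16}$$

**Lemma 10.** *Let $Y_0$ be clopen and let $0\le t<c(\widehat F\cap Y_0)$. For each outcome in $\Omega_0$ there is a compact set $K\subset\widehat E\cap\widehat F\cap Y_0$ with $M(K)\ge t$. It can be chosen so that $M(K\cap Q)$ is a random variable for each cylinder $Q$.*

*Proof.* We choose integers $u_j$ and clopen sets $Y_j\subset Y_{j-1}\cap U_j$ such that
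$$c(S_{(u_1,\dots,u_j)}\cap Y_j)>t.$$
Suppose this has been done up to $j-1$, and let $u=(u_1,\dots,u_{j-1})$. By (16), $c(S_u\cap Y_{j-1}\cap U_j)>t$. The sets $S_{(u,p)}\cap Y_{j-1}\cap U_j^{[p]}$ increase to $S_u\cap Y_{j-1}\cap U_j$ as $p\to\infty$. So a suitable pair $(u_j,Y_j)$ exists. Take the first one in a fixed enumeration of all pairs. This choice is measurable.

The compact sets $K_j=\overline{S_{(u_1,\dots,u_j)}}\cap Y_j$ decrease, and $M(K_j)\ge c(K_j)>t$. By (15), their intersection $K$ lies in $\widehat E\cap\widehat F\cap Y_0$. By Lemma 6(3), $M(K)\ge t$ and $M(K\cap Q)=\lim_jM(K_j\cap Q)$. This limit is measurable because each $K_j$ is a countably valued random variable. ∎

### 4.4 Completion of the proof

By Lemma 8 there is a negligible Borel set $N\supset\pi(P_{\widehat F})$. Put $F_0=F\setminus N$. By (13), with $P_{\widehat F}$ enlarged to $\widehat N$, we have $c(\widehat F\cap Y)=M(\widehat{F_0}\cap Y)$ for all open $Y$.

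Work on the almost sure event where $\Omega_0$ occurs and $\mathcal H^g(E\cap N)=0$. There $M(\widehat E\cap\widehat N)=0$, so Lemma 10 gives
$$M(\widehat E\cap\widehat{F_0}\cap Y)=M(\widehat{F_0}\cap Y)\tag{17}$$
for all clopen $Y$. By Lemma 6(2), this holds for all open $Y$. Taking $Y=\widehat V$ and using (11) proves (4).

In (3), the inequality $\le$ holds because $\mathcal H^g(E\cap N)=0$. For the reverse inequality we may assume $\mathcal H^g(E\cap F\cap V)<\infty$. Put $S=\widehat{F_0}\cap\widehat V$. Applying (17) to the sets $Y=\widehat V\cap Q$ gives $\mathfrak m(S\cap\widehat E)=\mathfrak m(S)$, and this number is finite by (11). Since $\widehat E$ is Borel, $\mathfrak m(S\setminus\widehat E)=0$. Hence $M(S\setminus\widehat E)=0$, and so $\mathcal H^g((F_0\cap V)\setminus E)=0$. This proves (3).

Finally, let $N'$ be any negligible set. By (3) and Lemma 8, almost surely
$$\mathcal H^g(F\setminus N)=\mathcal H^g(E\cap F)\le\mathcal H^g(F\setminus N').$$
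The two outer terms are deterministic, so (5) follows. ∎

## 5. Proof of Theorem 3

**The alternative.** Every $\mathcal H^g$-null set is summable. So, by (5), the almost sure value of $\mathcal H^g(E\cap F)$ is zero exactly when $F$ is negligible.

Suppose $F$ is negligible. By Lemma 8 it is covered by countably many summable Borel sets. By inner regularity, every $\nu\in\mathcal P(F)$ gives positive mass to a summable compact set.

Suppose $F$ is not negligible. Then $c(\widehat F)=M(\widehat{F_0})>0$. Apply Lemma 10 with $Y_0=\Gamma$ and some $t>0$. By Lemma 6(4), $\eta_K$ is a random measure carried by $\widehat E\cap\widehat F$, with mass between $t$ and $M(\Gamma)$. Let $\nu$ be the normalisation of $\pi_*\mathbb E\eta_K$. It vanishes on Borel sets disjoint from $F$. Analytic sets are universally measurable, so $\nu\in\mathcal P(F)$. If $S$ is compact and summable, then almost surely $\eta_K(\widehat S)\le M(\widehat S\cap\widehat E)=0$. Hence $\nu(S)=0$.

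**Zero or infinity.** Let $p(x)=\sum_n\mathbb P(x\in A_n)$. This function is lower semicontinuous. Suppose that $p<\infty$ on $F$ and that $\mathcal H^g(F\setminus N)<\infty$. Choose a Borel set $S\supset F\setminus N$ of finite measure, and put $S_k=S\cap\{p\le k\}$.

The set $\{(\omega,x):x\in A_n(\omega)\}$ is jointly measurable, being the union of the sets $\{\overline W\subset A_n\}\times W$ over a countable base. By Tonelli's theorem,
$$\sum_n\mathbb E\,\mathcal H^g_\infty(A_n\cap S_k)\le\int_{S_k}p\,d\mathcal H^g\le k\,\mathcal H^g(S)<\infty .$$
So $F\subset N\cup\bigcup_kS_k$ is negligible. In case (b) the measure must therefore be infinite.

**Dimension.** Say *$s$-summable* and *$s$-negligible* for the gauge $r^s$. We have
$$\mathcal H^{s+\varepsilon}_\infty(Y)\le(\operatorname{diam}Y)^\varepsilon\,\mathcal H^s_\infty(Y),\tag{18}$$
so an $s$-summable set is also $(s+\varepsilon)$-summable. It follows that the middle term of (6) equals
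$$s_*=\inf\{s>0:F\text{ is }s\text{-negligible}\}.$$
The alternative, applied to rational $s$, gives $\dim_H(E\cap F)=s_*$ almost surely.

If $s>s_*$, every $\nu\in\mathcal P(F)$ charges a compact set $K$ with $s(K)\le s$. If $0<s<s_*$, case (b) provides $\nu\in\mathcal P(F)$ such that $s(K)\ge s$ whenever $\nu(K)>0$. So the last term of (6) also equals $s_*$. ∎

## 6. Random balls

**Proof of Theorem 4.** Fix $S$ and $s$, and let
$$\Phi(r)=\int\mathcal H^s_\infty(S\cap B(x,r))\,d\mu(x).$$
This function is nondecreasing, and $S$ is $s$-summable exactly when $\sum_n\Phi(n^{-1/\beta})<\infty$.

The series converges if $\tau_\mu(S,s)>\beta$. Conversely, if it converges, then $n\Phi(n^{-1/\beta})$ is bounded. Hence $\Phi(r)=O(r^\beta)$ and $\tau_\mu(S,s)\ge\beta$. By (18),
$$\tau_\mu(S,s+\varepsilon)\ge\tau_\mu(S,s)+\varepsilon.$$
These facts give $s(S)=\inf\{s>0:\tau_\mu(S,s)\ge\beta\}$, and the formula follows from (6). The last inequality also shows that $s(S)$, which is nondecreasing in $\beta$, is 1-Lipschitz in $\beta$. Both properties pass to suprema and infima. ∎

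**Proof of Theorem 5.** We claim that, uniformly in $S\subset X$ and $0<r\le1$,
$$\int\mathcal H^g_\infty(S\cap B(x,r))\,d\mu(x)\asymp r^d\,\mathcal H^g_r(S).\tag{19}$$

For the upper bound, cover $S$ by sets $S_i$ of diameter at most $r$. The integrand is at most the sum of $g(\operatorname{diam}S_i)$ over those $S_i$ that meet $B(x,r)$. For each $i$, the set of such $x$ has measure $O(r^d)$.

For the lower bound, take a maximal set $\{z_i\}$ with mutual distances at least $r/2$. The balls $B(z_i,r/2)$ cover $X$, and the balls $B(z_i,r/4)$ are disjoint. If $x\in B(z_i,r/4)$, then $B(x,r)\supset B(z_i,r/2)$. On sets of diameter at most $r$, the contents $\mathcal H^g_\infty$ and $\mathcal H^g_r$ agree. So the integral is at least a constant times
$$r^d\sum_i\mathcal H^g_r(S\cap B(z_i,r/2))\ge r^d\,\mathcal H^g_r(S).$$

By (19), a set $S$ is summable exactly when $\sum_nr_n^d\,\mathcal H^g_{r_n}(S)<\infty$. If $\sum r_n^d=\infty$, this forces $\mathcal H^g_\infty(S)=0$, and (5) gives $\mathcal H^g(E\cap F)=\mathcal H^g(F)$. If $\sum r_n^d<\infty$, then $\sum_n\mathbb P(x\in B(\xi_n,r_n))<\infty$ for every $x$, and Theorem 3 applies. ∎

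**Durand's theorem.** Let $X=\mathbb T$ and $r_n=\ell_n/2$, and let $g(r)/r$ be nonincreasing. For small $r$ and Borel $S$,
$$|S|\,g(r)\le r\,\mathcal H^g_r(S)\le2g(r).$$
If $\sum g(\ell_n)<\infty$, then $\mathbb T$ is summable. Otherwise $\sum g(r_n)=\infty$, and every negligible set is Lebesgue null. For these gauges, $\mathcal H^g$ is either a multiple of Lebesgue measure or infinite on every set of positive Lebesgue measure. So (3) becomes $\mathcal H^g(E\cap V)=\mathcal H^g(V)$. This is Durand's theorem, now under pairwise independence.

For targets that are homogeneous in space, however irregular across scales, the criterion reduces to a single series.

**Corollary 11.** *In Theorem 5 assume $\sum r_n^d<\infty$. Let $F$ be compact, and suppose it carries a probability measure $\nu$ with $\nu(\overline B(x,r))\asymp\phi(r)$ for $x\in F$ and $0<r\le1$. Here $\phi$ is positive and nondecreasing, $\phi(0+)=0$, and $\phi(r)\asymp\phi(r/2)$. Then almost surely $\mathcal H^g(E\cap F)$ is $0$ or $\infty$ according as*
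$$\sum_nr_n^d\,\inf_{0<\rho\le r_n}\frac{g(\rho)}{\phi(\rho)}$$
*converges or diverges.*

*Proof.* Put $\gamma(r)=\inf_{0<\rho\le r}g(\rho)/\phi(\rho)$. A packing argument covers $F$ by $O(1/\phi(\rho))$ sets of diameter at most $\rho$. Hence $\mathcal H^g_r(F)\lesssim\gamma(r)$, which settles the convergent case.

The measure $\nu$ has no atoms, and a subset of $F$ of diameter $\rho\in(0,1]$ has outer measure $O(\phi(\rho))$. Hence $\mathcal H^g_r(S)\gtrsim\nu^*(S)\,\gamma(r)$ for $S\subset F$. In any countable decomposition of $F$, some piece has positive outer measure $\nu^*$. This settles the divergent case. ∎

**Example.** Let $\Lambda=\mathbb N\cap\bigcup_{j\ge0}(4^j,2\cdot4^j]$ and
$$F=\Big\{\sum_{i\in\Lambda}\varepsilon_i2^{-i}:\varepsilon_i\in\{0,1\}\Big\}\subset\mathbb T.$$
Put $a(k)=\#(\Lambda\cap[1,k])$. For $k=x4^j$ with $1\le x\le4$,
$$a(k)=4^j\min\{x-\tfrac23,\ \tfrac43\}+O(1).$$
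Thus $\dim_HF=1/3$ and $\dim_PF=2/3$. Take uniform centres and $r_n=n^{-3/2}$. Then (2) gives only $0\le\dim_H(E\cap F)\le1/3$.

Choosing the digits by fair coin tosses gives a measure as in Corollary 11, with $\phi(2^{-k})=2^{-a(k)}$. Let $g(r)=r^s$ with $0<s<1/3$. Grouping the radii dyadically, the series in Corollary 11 is comparable to $\sum_k2^{e(k)}$, where
$$e(k)=-\frac k3+\inf_{m\ge k}\big(a(m)-sm\big)=4^j\Big(\min\big\{(1-s)x-\tfrac23,\ \tfrac43-4s\big\}-\frac x3\Big)+O(1).$$
The last bracket is largest at $x=(2-4s)/(1-s)$, where it equals
$$\frac{2(6s^2-6s+1)}{3(1-s)}.$$
The series diverges when this number is positive and converges when it is negative. Therefore, almost surely,
$$\dim_H(E\cap F)=\frac{3-\sqrt3}{6}.$$
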